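\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\title{Free energy in the generalized Sherrington-Kirkpatrick model
with unbounded spins.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{P05} Panchenko proved the Parisi formula for spins whose prior
distribution has bounded support on the real line. We remove the
boundedness assumption. With constrained self-overlap, the formula holds
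for every prior. Without the constraint, the free energy either is
infinite for every system size or converges to the Parisi formula, and an
explicit integral test decides between the two cases. For finite mixtures
the formula gives the almost sure limit for every prior at all
temperatures except at most one, where it can fail. We also extend the
recent computation of the free energy of non-convex vector spin glasses
to unbounded priors.
\end{abstract}

\section{Introduction and main results.}

The Parisi formula for the Sherrington-Kirkpatrick (SK) model was proved
by Guerra \cite{G} and Talagrand \cite{T}, and Panchenko \cite{P05}
extended it to spins drawn from any prior with bounded support in
$\Reals$. Later work removed the assumptions on the Hamiltonian. Odd
interactions were treated in \cite{P14,CP,MP}, and vector spins with
convex covariance in \cite{P18,CM}. Convexity was removed in 2026, for
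multi-species Ising models in \cite{CIM,BM} and for general vector spins
by Ho \cite{Ho} and by Chen, Ho and Issa \cite{CHI}. All these results
require a prior with compact support. As far as we know, unbounded spins
have been handled only in particular models. For a Gaussian prior one can
reduce to spherical spins \cite{BDG,BGGT}, which is also the first step in
the recent solution of the Hopfield model \cite{CCM,Hop}. At zero
temperature, Chen and Sen \cite{CS} treated the SK Hamiltonian with a
power-law confining potential by truncation. In this paper the prior is
arbitrary.

Let $\nu$ be any probability measure on $\Reals$. For $\sigma\in\Reals^N$
let
\[
H_N(\sigma)=\sum_{p\geq2}\frac{a_p}{N^{(p-1)/2}}
\sum_{i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
with independent standard Gaussian coefficients. Its covariance is
$N\xi(R_{1,2})$, where $R_{1,2}=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ is the
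overlap and $\xi(x)=\sum_p a_p^2x^p$. We assume that $\xi$ is not
identically zero and is finite everywhere, so that $H_N$ is defined on all
of $\Reals^N$. For a set $O$ of values of the self-overlap $R_{1,1}$ put
\[
Z_N(O)=\int_{\{R_{1,1}\in O\}}\exp H_N(\sigma)\,d\nu^N(\sigma),
\qquad F_N(O)=\frac1N\e\log Z_N(O).
\]
When there is no constraint we write $Z_N$ and $F_N$. By Jensen's
inequality on a bounded set, the negative part of $\log Z_N$ is
integrable, so $F_N\in(-\infty,+\infty]$ is well defined.

We recall the functional of \cite{P05}. Given $u\geq0$, take $k\geq1$,
$\lambda\in\Reals$ and
\[
0=m_0\leq\ldots\leq m_k=1,\qquad 0=q_0\leq\ldots\leq q_{k+1}=u.
\]
Let $z_0,\ldots,z_k$ be independent centered Gaussian variables with
$\e z_l^2=\xi'(q_{l+1})-\xi'(q_l)$, and set
\[
X_{k+1}=\log\int\exp\Bigl(x\sum_{l\leq k}z_l+\lambda x^2\Bigr)d\nu(x),
\qquad X_l=\frac1{m_l}\log\e_l\exp m_lX_{l+1}.
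\]
Here $\e_l$ integrates $z_l$, and $X_l=\e_lX_{l+1}$ if $m_l=0$. The value
$+\infty$ is allowed. With $\theta(q)=q\xi'(q)-\xi(q)$, define
\begin{equation}\label{Pu}
\PP(\xi,u)=\inf\Bigl(X_0-\lambda u-\frac12\sum_{1\leq l\leq k}
m_l\bigl(\theta(q_{l+1})-\theta(q_l)\bigr)\Bigr),
\qquad \PP(\xi)=\sup_{u\geq0}\PP(\xi,u),
\end{equation}
the infimum being over $k,(m_l),(q_l)$ and $\lambda$. The local formula
needs no condition on the prior.

\begin{theorem}\label{Th1}
For every $\nu$ and every $u\geq0$,
\begin{equation}\label{local}
\lim_{\eps\downarrow0}\lim_{N\to\infty}F_N\bigl((u-\eps,u+\eps)\bigr)=\PP(\xi,u).
\end{equation}
\end{theorem}

The global formula holds as soon as $F_N$ is finite for a single $N$.

\begin{theorem}\label{Th2}
If, for some $c>0$,
\begin{equation}\label{test}
\int\exp\Bigl(c\sqrt{\xi(x^2)\log(e+\xi(x^2))}\Bigr)d\nu(x)<\infty,
\end{equation}
then $\PP(\xi)$ is finite and $N^{-1}\log Z_N\to\PP(\xi)$ almost surely and
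in $L^1$. In particular, $F_N\to\PP(\xi)$. If (\ref{test}) fails for every
$c>0$, then $F_N=+\infty$ for every $N$.
\end{theorem}

When $F_N$ is infinite one can still ask for the almost sure limit. Let
$Z_{N,\beta}$ be the partition function of $\beta H_N$.

\begin{theorem}\label{Th3}
Let $\xi$ be a polynomial of degree $p_*$, let $\nu$ be arbitrary, and put
$\beta_c=\sup\{\beta\geq0:\PP(\beta^2\xi)<\infty\}$. For every $\beta>0$
with $\beta\neq\beta_c$,
\[
\lim_{N\to\infty}\frac1N\log Z_{N,\beta}=\PP(\beta^2\xi)\in(-\infty,+\infty]
\quad\mbox{almost surely.}
\]
Moreover, $\gamma/C\leq\beta_c\leq C\gamma$, where $C$ depends only on $\xi$ and
\[
\gamma=\liminf_{t\to\infty}t^{-p_*}\log\frac1{\nu(|x|\geq t)}\in[0,\infty].
\]
\end{theorem}

We will see in Section \ref{SecEx} that the convergence can fail at
$\beta=\beta_c$, and that it can fail below $\beta_c$ if $\xi$ is not a
polynomial.

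Our method does not use convexity of $\xi$ and applies to vector spins.
Let $\nu$ now be a probability measure on $\Reals^\kappa$, and view
$\sigma=(\sigma_1,\ldots,\sigma_N)$ as a $\kappa\times N$ matrix. For
$p\geq1$ let $B_p:(\Reals^\kappa)^{\otimes p}\to\Reals^{n_p}$ be linear, let
$g_{i_1,\ldots,i_p}$ be independent standard Gaussian vectors in
$\Reals^{n_p}$, and put
\begin{equation}\label{Hvec}
H_N(\sigma)=\sum_{p\geq1}\frac1{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\leq N}
\bigl\langle g_{i_1,\ldots,i_p},
B_p(\sigma_{i_1}\otimes\cdots\otimes\sigma_{i_p})\bigr\rangle.
\end{equation}
The covariance is $N\xi(R_{1,2})$, where
\[
R_{1,2}=\frac1N\sigma^1(\sigma^2)^T,\qquad
\xi(R)=\sum_p\tr(B_pR^{\otimes p}B_p^T).
\]
We assume that $\xi(tI)<\infty$ for all $t>0$. The function $\xi$ is
nondecreasing on positive semidefinite matrices. It need not be convex;
the bipartite model is an example.

For a probability measure $\pi$ on $\Reals^\kappa$ with finite second
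moment, let $M(\pi)=\int xx^Td\pi$ and let $\Ent(\pi)$ be its relative
entropy with respect to $\nu$. We use the metric
\[
\rho(\pi,\pi')=W_1(\pi,\pi')+|M(\pi)-M(\pi')|,
\]
where $W_1$ is the Wasserstein distance and $|\cdot|$ is the
Hilbert-Schmidt norm. Write $\pi_\sigma=N^{-1}\sum_i\delta_{\sigma_i}$.
Averaging over all permutations $\omega$ of the sites, define
\begin{equation}\label{f}
\phi_N(\sigma)=\frac1N\log\frac1{N!}\sum_\omega\exp H_N(\omega\sigma),
\qquad f(\pi)=\lim_{N\to\infty}\e\phi_N(\sigma^N),
\end{equation}
where $\rho(\pi_{\sigma^N},\pi)\to0$. Let $\Mc$ be the set of probability
measures with compact support, and
\[
V(O)=\sup\bigl\{f(\pi)-\Ent(\pi):\pi\in\Mc,\ M(\pi)\in O\bigr\}.
\]
We write $f_\beta$ for the function $f$ of the Hamiltonian $\beta H_N$, and
$V_\beta=\sup_{\pi\in\Mc}(f_\beta(\pi)-\Ent(\pi))$.

\begin{theorem}\label{Th4}
(a) The limit $f(\pi)$ exists and does not depend on the sequence
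$(\sigma^N)$. For every $\nu$ and every bounded open convex set $O$ of
symmetric matrices, $N^{-1}\log Z_N(O)\to V(O)$ almost surely and in
expectation.

(b) Let $\xi$ be a polynomial and $\beta_c=\sup\{\beta\geq0:V_\beta<\infty\}$.
Assume one of the following:
\begin{itemize}
\item[(i)] $B_1=0$ and the affine hull of the support of $\nu$ contains the origin;
\item[(ii)] $\int\exp(c|x|^2)d\nu<\infty$ for some $c>0$.
\end{itemize}
Then $N^{-1}\log Z_{N,\beta}\to V_\beta$ almost surely for every $\beta>0$
with $\beta\neq\beta_c$. Also, $\beta_c>0$ if and only if there is a
constant $C$ such that
\begin{equation}\label{growth}
\sqrt{\xi(M(\pi))}\leq C(1+\Ent(\pi))\quad\mbox{for all }\pi\in\Mc.
\end{equation}
\end{theorem}

In the scalar model one of (i), (ii) always holds. For vector spins we do
not know whether this assumption can be dropped.

Apart from standard facts on Gaussian processes and entropy (see
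\cite{BLM}), the proofs use two results on bounded spins.

\begin{known}\label{ThA}
In the scalar model, (\ref{local}) holds if $\nu$ has bounded support.
\end{known}

For even $\xi$ this is Theorem 1 of \cite{P05}, stated there with a
sequence $\eps_N$ that tends to zero slowly. For odd terms see
\cite[Remark 4]{CP} and \cite{MP}.

\begin{known}\label{ThB}
Let $\mu$ be a probability measure with compact support in a Euclidean
space, and let $H_N$ be centered Gaussian processes with covariance
$N\xi(R_{1,2})$, where $\xi$ is a polynomial and $\xi(0)=0$. Then
$N^{-1}\e\log\int\exp(H_N-N\xi(R_{1,1})/2)\,d\mu^N$ converges.
\end{known}

This is due to Ho \cite{Ho}; see also \cite[Theorem 1.1]{CHI}. When $\xi$
is convex on positive semidefinite matrices it was proved in \cite{CM},
and only that case is needed for Theorems \ref{Th1}--\ref{Th3}. The
splitting of the free energy into an entropy and a term at fixed empirical
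measure is taken from \cite{CHI}. That paper also expresses the second
term through a Hamilton-Jacobi equation, which describes $f$ on finitely
supported measures. We will not need this description.

The difficulty with unbounded spins is that the large ones cannot be
discarded. A single spin of size $\sqrt N$ acts on the others as a
Gaussian field of order one, and under a Gaussian prior it costs only
$\exp(-O(N))$. We will show that a sparse set of spins affects $\phi_N$
only through its contribution to the self-overlap. A small positive
fraction of bounded spins can then imitate it at no greater cost in
entropy.

{\bf Organization of the paper.} Section \ref{SecEx} contains two
examples. In Section \ref{SecType} we approximate $\phi_N$ by $f$,
uniformly in the configuration and in the temperature. In Section
\ref{SecLoc} we deduce Theorems \ref{Th4}(a) and \ref{Th1}. It then remains
to control large self-overlaps. This is done by chaining in Section
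\ref{SecMean}, where we prove Theorem \ref{Th2}, and by rescaling in Section
\ref{SecAS}, where we prove Theorems \ref{Th4}(b) and \ref{Th3}.

\section{Two examples.}\label{SecEx}

Both examples are scalar. We use the identity $V_\beta=\PP(\beta^2\xi)$,
proved in (\ref{VP}) below.

{\bf The critical temperature.} Let $\nu$ be standard Gaussian and
$\xi(x)=x^2/2$. Then $H_N(\sigma)=\langle\sigma,W\sigma\rangle/2$, where $W$
is a GOE matrix with limiting spectrum $[-2,2]$. We have
$Z_{N,\beta}=\det(I-\beta W)^{-1/2}$ if $\beta\lambda_{\max}(W)<1$, and
$Z_{N,\beta}=\infty$ otherwise. By Theorem \ref{Th3}, $\beta_c=1/2$ and
\[
V_\beta=-\frac12\int\log(1-\beta x)\,d\mu_{sc}(x)\quad\mbox{for }\beta<1/2,
\]
where $\mu_{sc}$ is the semicircle law. This stays bounded as
$\beta\uparrow1/2$. Being a supremum of continuous functions, $V_\beta$ is
lower semicontinuous, so $V_{\beta_c}<\infty$. However,
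$\p(Z_{N,\beta_c}=\infty)=\p(\lambda_{\max}(W)\geq2)$ has a positive limit
\cite{TW}. So the formula fails at $\beta_c$, even in probability.

{\bf An infinite mixture.} Let $\xi(x)=\cosh x-1$ and
$\nu(\{k\})=c\exp(-e^{k^2/2})$ for $k=1,2,\ldots$ Fix $N$. The standard
Gaussian variables $g_k=H_N(k,\ldots,k)/\sqrt{N\xi(k^2)}$ have
correlations at most $Ce^{-(k-l)^2/2}$. By Sudakov's inequality and
concentration, $\sup_kg_k=\infty$ almost surely. Since
$\xi(k^2)\geq e^{k^2}/6$, the constant configurations alone give
$Z_{N,\beta}=\infty$ almost surely, for every $\beta>0$.

On the other hand, let $\pi$ be finitely supported on the positive
integers, with $M(\pi)=u$ and Shannon entropy $S$. The bound on the
maximum of $e^{NS}$ Gaussian variables gives
$f_\beta(\pi)\leq\beta\sqrt{2\xi(u)S}\leq\beta e^{u/2}(1+S)$. Comparing
$\pi$ with the weights $e^{-|k^2-u|}$,
\[
S\leq C+\int|k^2-u|\,d\pi=C+2\int(k^2-u)_+\,d\pi\leq C+4\int e^{(k^2-u)/2}d\pi.
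\]
Hence $f_\beta(\pi)\leq C\beta\int e^{k^2/2}d\pi\leq C\beta(1+\Ent(\pi))$,
by Jensen's inequality and the entropy inequality
$\int h\,d\pi\leq\Ent(\pi)+\log\int e^hd\nu$. Thus $\PP(\beta^2\xi)$ is
finite for small $\beta$, although $Z_{N,\beta}$ is infinite.

\section{Free energy at a fixed empirical measure.}\label{SecType}

In this section $\xi$ is a polynomial. We fix $\kappa$, a bound $p_*$ on
the degree and a common value $n$ of the dimensions $n_p$. We use the same
Gaussian vectors in (\ref{Hvec}) for all tuples $B=(B_p)_{p\leq p_*}$, and
show the dependence on $B$ by a superscript when needed. Then $H_N^B$ is
linear in $B$. Put
\[
|B|^2=\sum_p|B_p|^2=\xi(I),\qquad \|\sigma\|^2=\frac1N\sum_i|\sigma_i|^2.
\]
All configurations below satisfy $\|\sigma\|\leq L$, and $C$ denotes
constants that depend only on $\kappa,p_*,n$ and $L$.

Each coordinate of the array $(g_{i_1,\ldots,i_p})$ is a $p$-linear form
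on $\Reals^N$. Let $\sqrt N\,\Gamma_N$ be the largest of the norms of these
forms. The usual net argument gives $\p(\Gamma_N>t)\leq\exp(-Nt^2/C)$ for
$t\geq C$. So $\e\Gamma_N\leq C$, and almost surely $\Gamma_N\leq C$ for
large $N$. Expanding (\ref{Hvec}) in coordinates,
\begin{equation}\label{lip}
|H_N(\sigma)-H_N(\sigma')|\leq CN\Gamma_N|B|\,\|\sigma-\sigma'\|,\qquad H_N(0)=0.
\end{equation}
Let $X$ be of the form $N^{-1}\log\int\exp H_N\,d\mu$ for a nonrandom
measure $\mu$, or an average or a maximum of $H_N/N$. Gaussian
concentration gives, for one such variable and for $K$ of them,
\begin{equation}\label{conc}
\p\bigl(|X-\e X|>t|B|\bigr)\leq2e^{-Nt^2/C},\qquad
\e\max_{j\leq K}(X_j-\e X_j)\leq C|B|\sqrt{\frac{\log K}N}.
\end{equation}

By (\ref{lip}), $\phi_N$ is continuous in the distance $W_2$. This is not
enough, because a set of measures with bounded second moments need not be
totally bounded in $W_2$. It is totally bounded in $\rho$, being
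relatively compact in $W_1$. The next lemma is therefore the main step.

\begin{lemma}\label{Lcont}
For all $N$ and $0<\eta\leq1/2$, if $\rho(\pi_\sigma,\pi_{\sigma'})\leq\eta^2$ then
\[
|\e\phi_N(\sigma)-\e\phi_N(\sigma')|\leq C|B|\sqrt{\eta\log(1/\eta)}.
\]
\end{lemma}
{\bf Proof.} Permute $\sigma'$ so that
$\sum_i|\sigma_i-\sigma_i'|\leq\eta^2N$. The set
$J=\{i:|\sigma_i-\sigma_i'|>\eta\}$ has at most $\eta N$ elements. Write
$\sigma=y\oplus\tau$ and $\sigma'=y'\oplus\tau'$, where $\tau,\tau'$ are the
columns in $J$. Let $X(y,\tau)$ be defined as $\phi_N(\sigma)$, but with
the average taken only over the permutations of $J^c$. We claim that
\begin{equation}\label{freeze}
0\leq\e\phi_N(\sigma)-\e X(y,\tau)\leq C|B|\sqrt{\eta\log(1/\eta)}.
\end{equation}
Take a set of sites $J'$ with $|J'|=|J|$ and a matrix $z$ with columns
indexed by $J'$ and $zz^T=\tau\tau^T$. Let $X_{J',z}$ be the analogue of
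$X(y,\tau)$ in which $z$ occupies $J'$ and the columns of $y$ are arranged
in all ways on the other sites. The overlaps of these configurations
depend on $z$ only through $zz^T$. Hence every $X_{J',z}$ has the law of
$X(y,\tau)$.

Now $\exp N\phi_N(\sigma)$ is an average of variables $\exp NX_{J',z}$.
Jensen's inequality gives the lower bound in (\ref{freeze}), and we also
have $\phi_N(\sigma)\leq\sup X_{J',z}$. There are at most
$(e/\eta)^{\eta N}$ sets $J'$. For each of them the admissible $z$ have an
$\eta$-net, in the norm $\|\cdot\|$, of at most
$(1+2L/\eta)^{\kappa\eta N}$ points. So the upper bound follows from
(\ref{lip}) and (\ref{conc}). The same estimate holds for $\sigma'$.

It remains to compare $\e X(y,\tau)$ with $\e X(y',\tau')$. Put
$a=\tau\tau^T/N$ and $a'=\tau'\tau'^T/N$. Since $\|y-y'\|\leq\eta$ and the
two self-overlaps differ by at most $\eta^2$, we have $|a-a'|\leq C\eta$.
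Let $\|\cdot\|_1$ be the trace norm. By the singular value decomposition
and the Powers-St{\o}rmer inequality \cite{PS}, the minimum of
$\|\tau U-\tau'\|^2$ over orthogonal matrices $U$ equals
\[
\tr a+\tr a'-2\|a^{1/2}a'^{1/2}\|_1\leq|a^{1/2}-a'^{1/2}|^2
\leq\|a-a'\|_1\leq C\eta.
\]
For the optimal $U$ we have $\e X(y,\tau)=\e X(y,\tau U)$, and by
(\ref{lip}) this is within $C|B|\sqrt\eta$ of $\e X(y',\tau')$. \qed

\begin{lemma}\label{Lexist}
The limit $f(\pi)$ in (\ref{f}) exists and does not depend on $(\sigma^N)$.
\end{lemma}
{\bf Proof.} By Lemma \ref{Lcont} it suffices to treat a measure $\pi$
with $m$ atoms of rational mass, and one sequence $(\sigma^N)$. Let $b$ be
a common denominator of the masses, and write $N=bN'+r$ with $0\leq r<b$.
Let $T'$ be the set of configurations in which each of the first $N'$
blocks of $b$ spins has empirical measure $\pi$, and the last $r$ spins
vanish. These configurations lie in one orbit $T$ of the permutation
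group. We take $\sigma^N\in T$ and put
\[
Y_N=\frac1N\log\frac1{|T'|}\sum_{\sigma\in T'}\exp H_N(\sigma).
\]

First, $\e Y_N$ converges. Deleting the last $r$ sites multiplies each
$B_p$ by $1+O(1/N)$, so we may take $r=0$. Regard each block as one spin
in $\Reals^{\kappa b}$. The uniform measure on $T'$ is then a product
measure. The covariance is $N'\tilde\xi(R)$ with
$\tilde\xi(R)=b\,\xi(b^{-1}\sum_{j\leq b}R^{jj})$, where $R^{jj}$ are the
diagonal $\kappa\times\kappa$ blocks of the new overlap. The correction
term in Theorem \ref{ThB} is constant on $T'$, so that theorem applies.
Note that for the scalar model $\tilde\xi$ is convex on positive
semidefinite matrices.

Next, the standard bounds on multinomial coefficients give
$|T|/|T'|\leq K:=N^b(b+1)^{mN'}$. Take $K'=\lceil K\log(2|T|)\rceil$
independent uniformly permuted copies of $T'$. They miss a given point of
$T$ with probability at most $1/(2|T|)$, so some choice of $K'$ copies
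covers $T$. The free energy of each copy has the law of $Y_N$. By
Jensen's inequality and (\ref{conc}),
\[
0\leq\e\phi_N(\sigma^N)-\e Y_N\leq\frac{\log K'}N+C|B|\sqrt{\frac{\log K'}N}.
\]
As $N\to\infty$ we have $N^{-1}\log K'\to m\log(b+1)/b$, and $b$ can be
taken arbitrarily large. Lemma \ref{Lcont} shows that the upper and lower
limits of $\e\phi_N(\sigma^N)$ do not depend on $b$, so they coincide. \qed

The estimate of Lemma \ref{Lcont} passes to the limit $f$. Also, $f^B(\pi)$
is convex in $B$ and vanishes at $B=0$.

\begin{lemma}\label{Lunif}
Given $\eps,L>0$ there is $\delta>0$ such that, almost surely, for all
large $N$,
\[
|\phi_N^B(\sigma)-f^B(\pi)|\leq\eps(1+|B|)
\]
simultaneously for all $B$, $\sigma$ and $\pi$ with $\|\sigma\|\leq L$ and
$\rho(\pi_\sigma,\pi)\leq\delta$.
\end{lemma}
{\bf Proof.} For $|B|=1$ put $\psi_N(s,B,\sigma)=\phi_N^{sB}(\sigma)/s$. It
extends to a continuous nondecreasing function of $s\in[0,\infty]$, whose
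endpoint values are the average and the maximum of $H_N^B/N$ over the
orbit of $\sigma$. By (\ref{lip}) it is bounded by $C\Gamma_N$ and is
$C\Gamma_N$-Lipschitz in $B$ and in $\sigma$.

We first show that $\sup|\psi_N-\e\psi_N|\to0$ almost surely. Fix
$\eta\in(0,1)$ and round the entries of $\sigma$ towards zero to multiples
of $\eta$. An orbit of rounded configurations is determined by the
multiplicities of the nonzero lattice points. So for every $t>0$ the
number of orbits is at most
\[
e^{tNL^2}\prod_{x\in\eta\mathbb{Z}^\kappa\setminus\{0\}}(1-e^{-t|x|^2})^{-1}.
\]
The product converges, so this number is $e^{o(N)}$. Fix an $\eta$-net of
the sphere $|B|=1$. For each orbit and each point of the net, choose at
most $C/\eta$ values of $s$, including $0$ and $\infty$, between which
$\e\psi_N$ increases by at most $\eta$. By (\ref{conc}) and the
Borel-Cantelli lemma, eventually $|\psi_N-\e\psi_N|\leq\eta$ at all these
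points. Monotonicity and the Lipschitz bounds then give
$|\psi_N-\e\psi_N|\leq C\eta$ everywhere.

Next let $\pi'$ have $m$ atoms, and let $\sigma^N$ take values in these
atoms, with $\pi_{\sigma^N}\to\pi'$. The functions
$B\mapsto\e\phi_N^B(\sigma^N)$ are uniformly Lipschitz, so they converge
to $f^B(\pi')$ uniformly on bounded sets. The orbit of $\sigma^N$ has at
most $m^N$ points, so
\[
0\leq\psi_N(\infty,B,\sigma^N)-\psi_N(s,B,\sigma^N)\leq\frac{\log m}s.
\]
These two facts imply that
$\sup_B|\e\phi_N^B(\sigma^N)-f^B(\pi')|/(1+|B|)\to0$.

Finally, choose finitely many finitely supported measures $\pi'$ that
form a $\delta$-net of $\{\tr M\leq L^2\}$ in the metric $\rho$. Given
$\sigma$ and $\pi$, take $\pi'$ within $\delta$ of $\pi_\sigma$. By Lemma
\ref{Lcont}, applied with $L+1$ in place of $L$, both
$|\e\phi_N^B(\sigma)-\e\phi_N^B(\sigma^N)|$ and $|f^B(\pi')-f^B(\pi)|$ are at
most $\eps|B|/4$ when $\delta$ is small and $N$ is large. \qed

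\section{Removing the bound on the spins.}\label{SecLoc}

Let $E$ be a bounded, permutation invariant set of configurations with
$\nu^N(E)>0$. Let $\pi_E$ be the law of $\sigma_1$ under
$\nu^N(\cdot\,|E)$. It belongs to $\Mc$, and it is the average of
$\pi_\sigma$ under $\nu^N(\cdot\,|E)$. So if all $\pi_\sigma$, $\sigma\in E$,
lie in a closed $\rho$-ball, then so does $\pi_E$. Likewise, if $R_{1,1}$
lies in a convex set on $E$, then so does $M(\pi_E)$. Superadditivity of
relative entropy gives Csisz\'ar's inequality \cite{Cs},
\begin{equation}\label{csiszar}
\nu^N(E)\leq\exp(-N\Ent(\pi_E)).
\end{equation}
By symmetry $\int_E\exp H_N\,d\nu^N=\int_E\exp N\phi_N\,d\nu^N$, and therefore
\begin{equation}\label{cell}
\frac1N\log\int_E\exp H_N\,d\nu^N\leq\sup_{\sigma\in E}\phi_N(\sigma)-\Ent(\pi_E).
\end{equation}

{\bf Proof of Theorem \ref{Th4}(a).} Suppose first that $\xi$ is a
polynomial. If $V(O)=-\infty$, then $\nu^N(R_{1,1}\in O)=0$ for all $N$ by
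(\ref{csiszar}), and there is nothing to prove. Otherwise, choose $L$ such
that $\|\sigma\|\leq L$ whenever $R_{1,1}\in O$. Fix $\eps>0$ and take
$\delta$ from Lemma \ref{Lunif}.

Cover $\{\tr M\leq L^2\}$ by finitely many closed $\rho$-balls of radius
$\delta/2$. Let $E$ be the set of $\sigma$ with $R_{1,1}\in O$ and
$\pi_\sigma$ in a given ball. If $\nu^N(E)>0$, then $M(\pi_E)\in O$ and
$\rho(\pi_\sigma,\pi_E)\leq\delta$ on $E$. For large $N$, Lemma \ref{Lunif}
bounds the right side of (\ref{cell}) by $V(O)+\eps(1+|B|)$. The number of
balls does not depend on $N$, so this proves the upper bound.

For the lower bound take $\pi\in\Mc$ with $M(\pi)\in O$ and
$\Ent(\pi)<\infty$. Under $\pi^N$, the law of large numbers gives
$\rho(\pi_\sigma,\pi)\to0$ and
$N^{-1}\sum_i\log(d\pi/d\nu)(\sigma_i)\to\Ent(\pi)$ in probability. Hence
\[
\nu^N\bigl(\rho(\pi_\sigma,\pi)\leq\delta,\ R_{1,1}\in O\bigr)
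\geq\exp(-N\Ent(\pi)-o(N)).
\]
On this set $\phi_N\geq f(\pi)-\eps(1+|B|)$ for large $N$. This proves
almost sure convergence. Convergence in expectation, and in $L^1$,
follows from (\ref{conc}).

For general $\xi$, let $\xi_{>p}$ be the sum of the terms of degree above
$p$. Consider any measure on $\{\|\sigma\|\leq L\}$. By Jensen's
inequality, adding these terms to the Hamiltonian increases the expected
free energy by an amount between $0$ and $\xi_{>p}(L^2I)/2$, which tends to
zero as $p\to\infty$. So $\e\phi_N$ and $F_N(O)$ are approximated,
uniformly in $N$, by the same quantities for polynomials. This gives the
existence of $f$ and the convergence of $F_N(O)$ to $V(O)$. Gaussian
concentration again gives convergence almost surely and in $L^1$. \qed

We return to the scalar model. Let $\nu_K$ be the restriction of $\nu$ to
$[-K,K]$, not normalized, and let $V^K$ and $\PP^K$ be defined with $\nu_K$
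in place of $\nu$. Normalizing would shift all quantities by the same
constant, so Theorems \ref{ThA} and \ref{Th4}(a) apply to $\nu_K$.

\begin{lemma}\label{LP}
We have $\PP^K(\xi,u)\uparrow\PP(\xi,u)$ as $K\to\infty$, and $\PP(\xi,u)$ is
upper semicontinuous in $u$.
\end{lemma}
{\bf Proof.} The parameters $(m_l),(q_l)$ enter (\ref{Pu}) only through
the step function $m$ equal to $m_l$ on $[q_l,q_{l+1})$. The sum in
(\ref{Pu}) equals $\int_0^um\,d\theta$. By Jensen's inequality, $X_0$ is
nondecreasing in $m$ and
\begin{equation}\label{X0}
\log\int e^{\lambda x^2}d\nu\leq X_0\leq\log\int e^{(\lambda+\xi'(u)/2)x^2}d\nu.
\end{equation}
Round $m$ down to a step function with jumps at multiples of $u/j$ and
values that are multiples of $1/j$. This does not increase $X_0$, and it
changes $\int m\,d\theta$ by at most $2u\theta'(u)/j$. So, up to an error
that is small uniformly in the prior, the infimum in (\ref{Pu}) may be
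restricted to finitely many $m$. Fix one of them, and let $G_K(\lambda)$
be the value of $X_0-\lambda u$ for $\nu_K$. By monotone convergence
$G_K\uparrow G_\infty$. It suffices to show that
$\inf G_K\uparrow\inf G_\infty$.

We may assume that $\nu$ has unbounded support. Let $d$ be the essential
infimum of $x^2$. If $u<d$, all the infima are $-\infty$ by (\ref{X0}). If
$u>d$, then for large $K$ the measure $\nu_K$ charges both $\{x^2<u\}$ and
$\{x^2>u\}$. By (\ref{X0}) the continuous functions $G_K$ then have compact
sublevel sets. For $t=\sup_K\inf G_K$, the sets $\{G_K\leq t\}$ are
nonempty and nested, and at a common point $G_\infty\leq t$.

If $u=d$, then $G_K$ is nondecreasing in $\lambda$ for all $K\leq\infty$,
and by (\ref{X0}) it is finite for very negative $\lambda$. As
$\lambda\to-\infty$ it decreases to the value of $X_0$ at $\lambda=0$ for
the restriction of $\nu$ to $\{x^2=d\}$. This value, possibly $-\infty$,
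is the same for all large $K$. The first claim is proved.

For the second claim, fix parameters for $u$. If $v>u$, replace $q_{k+1}$
by $v$ and $\lambda$ by $\lambda-(\xi'(v)-\xi'(u))/2$. Since $m_k=1$, this
leaves $X_k$, and hence $X_0$, unchanged. If $v<u$, replace each $q_l$ by
$\min(q_l,v)$. This lowers the variances of the $z_l$. It cannot increase
$X_0$, because each $X_{l+1}$ is a convex function of $z_0+\ldots+z_l$. In
both cases the other terms in (\ref{Pu}) change by $o(1)$ as $v\to u$. \qed

{\bf Proof of Theorem \ref{Th1}.} Let $O_\eps=(u-\eps,u+\eps)$. By Theorem
\ref{Th4}(a), the inner limit in (\ref{local}) is $V(O_\eps)$. By Theorem
\ref{ThA}, $V^K(O_\eps)\downarrow\PP^K(\xi,u)$ as $\eps\downarrow0$. Since
$V\geq V^K$, Lemma \ref{LP} gives $V(O_\eps)\geq\PP(\xi,u)$.

Conversely, each $\pi\in\Mc$ is supported in some $[-K,K]$. Applying
Theorem \ref{ThA} to $\nu_K$ at the point $M(\pi)$,
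\[
f(\pi)-\Ent(\pi)\leq\PP^K(\xi,M(\pi))\leq\PP(\xi,M(\pi)).
\]
Thus $V(O_\eps)\leq\sup\{\PP(\xi,v):v\in O_\eps,\ v\geq0\}$, and upper
semicontinuity finishes the proof. \qed

The two bounds in this proof, applied to $\beta H_N$, also show that
\begin{equation}\label{VP}
V_\beta=\PP(\beta^2\xi).
\end{equation}

\section{The global free energy in the mean.}\label{SecMean}

In this section the spins are scalar. The function
$\Phi(u)=\sqrt{\xi(u)}$ is increasing and convex on $[0,\infty)$, since it
is the Euclidean norm of the nonnegative convex functions $|a_p|u^{p/2}$.
Put
\[
Q(\sigma)=\frac1N\sum_{i\leq N}\Phi(\sigma_i^2)\geq\Phi(R_{1,1}),
\qquad T_s=\{\sigma:Q(\sigma)\leq s\}.
\]
The maximum of a $p$-spin Hamiltonian over a sphere, divided by $N$, is
not bounded uniformly in $p$. On $T_s$, however, there is a bound that does
not depend on the mixture.

\begin{lemma}\label{Lchain}
There is an absolute constant $C_0$ such that $\e\sup_{T_s}H_N\leq C_0Ns$
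for all $s>0$.
\end{lemma}
{\bf Proof.} We estimate covering numbers in the metric
\[
D(\sigma^1,\sigma^2)^2=\frac1N\e\bigl(H_N(\sigma^1)-H_N(\sigma^2)\bigr)^2.
\]
Every point of $T_s$ is within distance $s$ of the origin. Let
$0<\eps\leq1$, and define $v_j\geq0$ by $\xi(v_j)=j\eps^2s^2$. Given
$\sigma\in T_s$, take the largest $j$ with $v_j\leq R_{1,1}$. Then
$j\leq\eps^{-2}$. Shrink $\sigma$ radially to the sphere of self-overlap
$v_j$. The new point is in $T_s$, and its squared distance from $\sigma$ is
\[
\sum_pa_p^2\bigl(R_{1,1}^{p/2}-v_j^{p/2}\bigr)^2\leq\xi(R_{1,1})-\xi(v_j)\leq\eps^2s^2.
\]

Now consider the sphere of self-overlap $v=v_j>0$. On it,
\[
D(\sigma^1,\sigma^2)^2=2(\xi(v)-\xi(R_{1,2}))\leq2\xi'(v)(v-R_{1,2})
=\xi'(v)\|\sigma^1-\sigma^2\|^2.
\]
Convexity gives $\Phi'(v)(x^2-v)_+\leq\Phi(x^2)$. If $\sigma\in T_s$ lies on
the sphere, the numbers $\sigma_i^2-v$ sum to zero, and so
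\[
\frac1N\sum_i(|\sigma_i|-\sqrt v)^2\leq\frac1N\sum_i|\sigma_i^2-v|
\leq\frac{2s}{\Phi'(v)}=\frac{4s\Phi(v)}{\xi'(v)}\leq\frac{4s^2}{\xi'(v)}.
\]
Thus $\sigma$ is within $2s/\sqrt{\xi'(v)}$ of the cube $\{\pm\sqrt v\}^N$
in the norm $\|\cdot\|$. By comparing volumes, this part of $T_s$ has an
$\eps s$-net for $D$ of at most $2^N(1+4/\eps)^N$ points.

Altogether, $T_s$ has a $2\eps s$-net of at most
$(1+\eps^{-2})2^N(1+4/\eps)^N$ points. Dudley's entropy bound completes
the proof. \qed

{\bf Proof of Theorem \ref{Th2}.} Let $\ell(s)=s\sqrt{\log(e+s)}$, which
is increasing and convex. Condition (\ref{test}) holds for some $c$ if and
only if, for some $c>0$,
\[
A:=\int\exp\bigl(2c\,\ell(\Phi(x^2))\bigr)d\nu(x)<\infty.
\]
Assume this, and put $Y_N=\sup_\sigma(H_N(\sigma)/N-c\,\ell(Q(\sigma)))$.
For $j\geq0$ let $S_j=N^{-1}\sup_{T_{2^j}}H_N$. By Lemma \ref{Lchain} and
concentration,
\[
\p\bigl(S_j>2^j(C_0+t)\bigr)\leq e^{-Nt^2/2}\quad\mbox{for }t\geq0.
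\]
Choose $c_1>0$ small and then $C_1\geq C_0+c_1$ large, so that
$c\,\ell(2^{j-1})+C_1\geq2^j(C_0+c_1\sqrt{j+1})$ for all $j\geq1$.
Splitting $\Reals^N$ into $T_1$ and the sets
$T_{2^j}\setminus T_{2^{j-1}}$, we get
\[
\e(Y_N-C_1)_+\leq\sum_{j\geq0}2^j\int_{c_1\sqrt{j+1}}^\infty e^{-Nt^2/2}dt.
\]
This is exponentially small for large $N$. So $(Y_N-C_1)_+\to0$ almost
surely and in $L^1$.

If $R_{1,1}\geq L$ then $Q(\sigma)\geq\Phi(L)$, and by convexity of $\ell$,
\[
H_N(\sigma)\leq NY_N-cN\ell(\Phi(L))+2c\sum_i\ell(\Phi(\sigma_i^2)).
\]
Therefore $N^{-1}\log Z_N([L,\infty))\leq Y_N-c\,\ell(\Phi(L))+\log A$. For
all large $L$, the number $V((-L,L))$ is finite and exceeds
$C_1-c\,\ell(\Phi(L))+\log A$. For such $L$, Theorem \ref{Th4}(a) shows that
$N^{-1}\log Z_N\to V((-L,L))$ almost surely and in $L^1$. The limit cannot
depend on $L$, so it equals $V_1$, which is $\PP(\xi)$ by (\ref{VP}).

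Conversely, suppose that $F_N<\infty$ for some $N$, so that
$C_2=\e(\log Z_N)_+<\infty$. Let $t>0$ and let $E$ be a bounded subset of
$[t,\infty)$ or of $(-\infty,-t]$ with $\nu(E)=e^{-w}>0$. By Jensen's
inequality,
\[
\log Z_N\geq\int H_N\,d\nu(\cdot\,|E)^N-Nw.
\]
All overlaps on $E^N$ are at least $t^2$, so the integral is a centered
Gaussian variable of variance at least $s^2:=N\xi(t^2)$. With $g$ standard
Gaussian, it follows that
\[
C_2\geq\e(sg-Nw)_+\geq s\,\p(g\geq1+Nw/s).
\]
For large $t$ this forces $Nw\geq s\sqrt{\log s}$. Letting $E$ increase to
a half-line, we obtain $\nu(|x|\geq t)\leq2\exp(-c'\ell(\Phi(t^2)))$ for some
$c'>0$ and all large $t$. This implies (\ref{test}) for small $c$. \qed

\section{The almost sure limit for finite mixtures.}\label{SecAS}

Here $\xi$ is a polynomial and the spins lie in $\Reals^\kappa$. For an
invertible matrix $A$ put $B^A=(B_pA^{\otimes p})_p$. Then
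\begin{equation}\label{scale}
\phi_N^B(\sigma)=\phi_N^{B^A}(A^{-1}\sigma),\qquad
f^B(\pi)=f^{B^A}(A^{-1}\pi),\qquad|B^A|^2=\xi(AA^T),
\end{equation}
where $A^{-1}\pi$ is the image of $\pi$ under $A^{-1}$. Taking
$A=(M(\pi)+\eta I)^{1/2}$, using (\ref{lip}) and letting $\eta\to0$, we get
\begin{equation}\label{fupper}
f_\beta(\pi)\leq C\beta\sqrt{\xi(M(\pi))}.
\end{equation}
So (\ref{growth}) implies $\beta_c>0$.

By (\ref{scale}), Lemma \ref{Lunif} applies at every value of the
self-overlap, with an error proportional to $\sqrt{\xi(R_{1,1})}$. To absorb
this error we need the converse implication, from $\beta_c>0$ to
(\ref{growth}). It rests on the following lower bound for the free energy.
Fix $\pi_0\in\Mc$ with $\Ent(\pi_0)\leq1$, and let $x_0$ be its mean.

\begin{lemma}\label{Lcav}
Let $\pi_1,\ldots,\pi_p\in\Mc$ have means $x_1,\ldots,x_p$. Let
$\eps_1,\ldots,\eps_p\in(0,1]$, with $\eps_k=1$ for some $k$, and put
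\[
w=B_p\bigl(x_1\otimes\cdots\otimes(x_k-x_0)\otimes\cdots\otimes x_p\bigr).
\]
Then, with $C_p$ depending only on $p$,
\[
\beta|w|\prod_j\sqrt{\eps_j}\leq C_p\Bigl(V_\beta+1+\sum_j\eps_j\Ent(\pi_j)\Bigr).
\]
\end{lemma}
{\bf Proof.} Take disjoint sets of sites $I_j$ with
$|I_j|=\lfloor\eps_jN/p\rfloor$. For $i\in I_k$ let
\[
h_i=N^{-(p-1)/2}\sum\langle g_{i_1,\ldots,i_p},w\rangle,
\]
where the sum is over $i_k=i$ and $i_j\in I_j$ for $j\neq k$. The variance
of $h_i$ tends to $|w|^2p^{1-p}\prod_j\eps_j$. Define a random product
measure $\mu=\otimes_i\mu_i$ as follows. Let $\mu_i=\pi_j$ if $i\in I_j$ and
$j\neq k$. Let $\mu_i=\pi_k$ if $i\in I_k$ and $h_i>0$. Let $\mu_i=\pi_0$ at
all other sites.

The measure $\mu$ depends only on the coefficients indexed by
$I_1\times\cdots\times I_p$. So all other terms of $H_N$ contribute zero to
$\e\int H_N\,d\mu$. The remaining terms involve distinct sites, and their
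integral is $\sum_{i\in I_k}(h_i)_+$ plus a centered Gaussian variable.
Also, $\mu$ is carried by $\{|R_{1,1}|<L\}$ for some fixed $L$. The Gibbs
variational inequality gives
\[
\e\log\int_{\{|R_{1,1}|<L\}}e^{\beta H_N}d\nu^N\geq
\beta\sum_{i\in I_k}\e(h_i)_+-N\Bigl(1+\sum_j\eps_j\Ent(\pi_j)\Bigr).
\]
Divide by $N$ and apply Theorem \ref{Th4}(a). \qed

\begin{lemma}\label{Lgrowth}
Under (i) or (ii), if $V_\beta<\infty$ for some $\beta>0$ then
(\ref{growth}) holds.
\end{lemma}
{\bf Proof.} Constants in this proof may depend on $B,\nu$ and $\beta$. Let
$\pi\in\Mc$ have finite entropy, and let $r=\max(r_0,\Ent(\pi))$, where
$r_0\geq1$ is a constant chosen below. Write $\bar x(\pi')$ for the mean of
$\pi'$, and consider
\[
S=\bigl\{\sqrt\eps\,(\bar x(\pi')-x_0):\ \pi'\in\Mc,\ 0<\eps\leq1,\
\eps\Ent(\pi')\leq r\bigr\}.
\]

{\bf Step 1.} We show that for every $v\in\Reals^\kappa$,
\begin{equation}\label{second}
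\int\langle v,x-x_0\rangle^2d\pi\leq6a^2,\quad\mbox{where }
a=\sup_{y\in S}|\langle v,y\rangle|.
\end{equation}
Assume that $a<\infty$ and let $s\geq r$. Each of the two half-spaces
$\{\pm\langle v,x-x_0\rangle>a\sqrt{s/r}\}$ has $\nu$-measure at most
$e^{-s}$. Otherwise, conditioning $\nu$ on a bounded part of it would give
$\pi'$ with $\Ent(\pi')\leq s$, and the choice $\eps=r/s$ would contradict
the definition of $a$.

If $a=0$, this shows that $\langle v,x-x_0\rangle=0$ almost surely, and
(\ref{second}) holds. If $a>0$, then $W=r\langle v,x-x_0\rangle^2/a^2$
satisfies $\nu(W>s)\leq2e^{-s}$ for $s\geq r$. Hence
$\int e^{W/2}d\nu\leq3e^{r/2}$. The entropy inequality gives
$\int W\,d\pi\leq3r+2\log3\leq6r$, which is (\ref{second}).

Put $S'=S\cup\{x_0\}$. By (\ref{second}),
$|M(\pi)^{1/2}v|\leq4\sup_{y\in S'}|\langle v,y\rangle|$ for all $v$. By the
separation theorem, the columns of $M(\pi)^{1/2}/4$ lie in the closed
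convex hull of $S'\cup(-S')$. Since
$\xi(M)=\sum_p|B_p(M^{1/2})^{\otimes p}|^2$, multilinearity reduces
(\ref{growth}) to the bound
\begin{equation}\label{multi}
|B_p(y_1\otimes\cdots\otimes y_p)|\leq Cr\quad\mbox{for }y_1,\ldots,y_p\in S'.
\end{equation}

{\bf Step 2.} We prove (\ref{multi}). Suppose that
$y_j=\sqrt{\eps_j}(\bar x(\pi_j)-x_0)\in S$ for $j\in J$, and $y_j=x_0$ for
$j\notin J$. The case $J=\emptyset$ is trivial.

If $|J|\geq2$, choose $k\in J$ with the largest $\eps_k$. Apply Lemma
\ref{Lcav} with the weights $\eps_j/\eps_k$ for $j\in J$, and with weight
$1$ and measure $\pi_0$ for $j\notin J$. Do this for every way of keeping
$\pi_j$, or replacing it by $\pi_0$, at the indices $j\in J\setminus\{k\}$.
Each time the right side is at most $Cr/\eps_k$. Adding the inequalities,
\[
\eps_k^{-|J|/2}|B_p(y_1\otimes\cdots\otimes y_p)|\leq Cr/\eps_k,
\]
and (\ref{multi}) follows because $|J|\geq2$.

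Finally, let $|J|=1$. Under (ii), the entropy inequality gives
$|\bar x(\pi')|^2\leq C(1+\Ent(\pi'))$. So $|y|^2\leq Cr$ on $S$, and
(\ref{multi}) holds. Under (i) we may assume that $p\geq2$. Every point of
the support of $\nu$ is a limit of means of measures $\pi'\in\Mc$ of finite
entropy. As the origin is in the affine hull of the support, $x_0$ is a
linear combination of finitely many such vectors $\bar x(\pi')-x_0$. They
belong to $S$ if $r_0$ is large. Substituting this combination for one
factor $x_0$ brings us back to the case $|J|=2$. \qed

{\bf Proof of Theorem \ref{Th4}(b).} The criterion for $\beta_c>0$ follows
from (\ref{fupper}) and Lemma \ref{Lgrowth}. By part (a),
$\liminf N^{-1}\log Z_{N,\beta}\geq V_\beta$ almost surely for every $\beta$.
This settles the case $\beta>\beta_c$. For $\beta<\beta_c$, fix
$\beta'>\beta$ with $V_{\beta'}<\infty$. We must prove the upper bound.

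{\bf Step 1.} We remove the degenerate directions. Restricting the $B_p$
to the linear span of the support, we may assume that this span is
$\Reals^\kappa$. Let $G$ be the symmetric matrix such that $\tr(Gu)$ is
the linear part of $u\mapsto\xi(I+u)$. Then $\langle Gv,v\rangle$ is the sum,
over $p$ and over the $p$ arguments of $B_p$, of the squared norm of $B_p$
with $v$ inserted in that argument. So $H_N(\sigma)=H_N(\Pi\sigma)$, where
$\Pi$ is the orthogonal projection onto the range of $G$.

Replacing $\nu$ by its image $\Pi\nu$ preserves $Z_{N,\beta}$ and the
assumption (i) or (ii). It also preserves $V_\beta$ for all $\beta$. Indeed,
$f_\beta(\pi)=f_\beta(\Pi\pi)$, and projection does not increase relative
entropy. In the other direction, let $\pi'\in\Mc$ have finite entropy and
density $h$ with respect to $\Pi\nu$. Let $\pi^K$ be proportional to
$h(\Pi x)1_{\{|x|\leq K\}}d\nu(x)$. As $K\to\infty$, $\Pi\pi^K\to\pi'$ in the
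metric $\rho$, and $\Ent(\pi^K)$ tends to the entropy of $\pi'$ relative to
$\Pi\nu$.

If $G=0$ then $H_N=0$ and the theorem is trivial. Otherwise we may now
assume that the support of $\nu$ spans $\Reals^\kappa$ and that $G$ is
positive definite. For $u\succeq0$ all terms in the expansion of
$(I+u)^{\otimes p}$ are positive semidefinite, so
\begin{equation}\label{coercive}
\xi(I+u)\geq\tr(Gu)\geq c\tr u.
\end{equation}

{\bf Step 2.} There is $\pi_*\in\Mc$ of finite entropy with $M(\pi_*)$
positive definite. Applying (\ref{growth}) to $(\pi+\pi_*)/2$, and using
that $\xi$ is a polynomial, we get
$\sqrt{\xi(M(\pi)+2\kappa I)}\leq C(1+\Ent(\pi))$. By convexity in $\beta$,
\[
f_\beta(\pi)\leq\frac\beta{\beta'}f_{\beta'}(\pi)
\leq\frac\beta{\beta'}\bigl(V_{\beta'}+\Ent(\pi)\bigr).
\]
Hence there are $c_3,C_3>0$ such that, for all $\pi\in\Mc$,
\begin{equation}\label{slack}
f_\beta(\pi)-\Ent(\pi)\leq C_3-2c_3\sqrt{\xi(M(\pi)+2\kappa I)}.
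\end{equation}

{\bf Step 3.} Apply Lemma \ref{Lunif} with $L=\sqrt\kappa$ and
$\eps=c_3/(1+\beta)$. Cover $\{\tr M\leq\kappa\}$ by finitely many closed
$\rho$-balls of radius $\delta/2$. Partition the positive semidefinite
matrices into convex cells $U$ according to the integer parts of their
entries. Choose $u_U\in U$, and put $v_U=u_U+\kappa I$ and $A=v_U^{1/2}$.
Then
\[
u\preceq v_U\preceq u+2\kappa I\quad\mbox{for all }u\in U.
\]
In particular, $\|A^{-1}\sigma\|^2\leq\kappa$ whenever $R_{1,1}\in U$.

Let $E$ be the set of $\sigma$ such that $R_{1,1}\in U$ and
$A^{-1}\pi_\sigma$ lies in a given ball. If $\nu^N(E)>0$, then
$M(\pi_E)\in U$ and $A^{-1}\pi_E$ lies in the same ball. Lemma \ref{Lunif}
holds for all tuples at once, and so for all the tuples $\beta B^A$. By
(\ref{scale}), almost surely, for all large $N$ and all these sets $E$,
\[
\sup_{\sigma\in E}\phi_N^{\beta B}(\sigma)\leq f_\beta(\pi_E)+c_3+c_3\sqrt{\xi(v_U)}.
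\]
Combining this with (\ref{cell}), (\ref{slack}) and (\ref{coercive}),
\[
\frac1N\log\int_Ee^{\beta H_N}d\nu^N\leq C_3+c_3-c_3\sqrt{\xi(v_U)}
\leq C-c\sqrt{\tr u_U}.
\]
The number of balls is fixed, and the number of cells with
$\tr u_U\leq t$ grows polynomially in $t$. Summing over the cells that meet
$\{|u|\geq t\}$, we obtain
\[
\limsup_{N\to\infty}\frac1N\log\int_{\{|R_{1,1}|\geq t\}}e^{\beta H_N}d\nu^N
\leq C'-c'\sqrt t,
\]
with $c',C'>0$ independent of $t$. By part (a), the region
$\{|R_{1,1}|<t\}$ contributes at most $V_\beta$. Letting $t\to\infty$
finishes the proof. \qed

{\bf Proof of Theorem \ref{Th3}.} If $\nu$ is a point mass then (ii)
holds, and otherwise (i) holds. So the convergence follows from Theorem
\ref{Th4}(b) and (\ref{VP}).

If $0<s<\gamma$, then $\int\exp(s|x|^{p_*})d\nu<\infty$. By (\ref{fupper})
and the entropy inequality,
\[
f_\beta(\pi)\leq C\beta\Bigl(1+\int|x|^{p_*}d\pi\Bigr)
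\leq C\beta+\frac{C\beta}s\Bigl(\Ent(\pi)+\log\int e^{s|x|^{p_*}}d\nu\Bigr),
\]
where $C$ depends only on $\xi$. Thus $V_\beta<\infty$ for $\beta\leq s/C$,
and $\beta_c\geq\gamma/C$.

Conversely, suppose that $V_\beta<\infty$, and let $t>|x_0|$. Let $E$ be a
bounded subset of $[t,\infty)$ or of $(-\infty,-t]$ with $\nu(E)>0$. Apply
Lemma \ref{Lcav} with $p=p_*$, all $\eps_j=1$ and all
$\pi_j=\nu(\cdot\,|E)$. This gives
\[
\beta|a_{p_*}|\,t^{p_*-1}(t-|x_0|)\leq
C_{p_*}\Bigl(V_\beta+1+p_*\log\frac1{\nu(E)}\Bigr).
\]
Letting $E$ increase to a half-line and then $t\to\infty$, we get
$\beta\leq C\gamma$. Hence $\beta_c\leq C\gamma$. \qed

\begin{thebibliography}{99}

\bibitem{Hop} Ali, A., Boursier, J., Chen, H.-B., Ho, F.-H., Issa, V.,
Mourrat, J.-C. (2026) Free energy of the Hopfield model. arXiv:2611.03306.

\bibitem{BGGT} Barra, A., Genovese, G., Guerra, F., Tantari, D. (2014)
About a solvable mean field model of a Gaussian spin glass.
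{\it J. Phys. A} {\bf 47}, 155002.

\bibitem{BDG} Ben Arous, G., Dembo, A., Guionnet, A. (2001) Aging of
spherical spin glasses. {\it Probab. Theory Related Fields} {\bf 120}, 1-67.

\bibitem{BLM} Boucheron, S., Lugosi, G., Massart, P. (2013) Concentration
Inequalities. Oxford University Press.

\bibitem{BM} Boursier, J., Mourrat, J.-C. (2026) Free energy of non-convex
multi-species Ising spin glasses with external fields. arXiv:2610.18350.

\bibitem{CCM} Camilli, F., Contucci, P., Mingione, E. (2026) The solution
of the Hopfield model with Gaussian patterns. arXiv:2610.32618.

\bibitem{CHI} Chen, H.-B., Ho, F.-H., Issa, V. (2026) A formula for the
free energy of non-convex vector spin glasses. arXiv:2610.18744.

\bibitem{CIM} Chen, H.-B., Issa, V., Mourrat, J.-C. (2026) Free energy of
non-convex multi-species spin glasses with centered Ising spins.
arXiv:2606.16636.

\bibitem{CM} Chen, H.-B., Mourrat, J.-C. (2025) On the free energy of
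vector spin glasses with nonconvex interactions.
{\it Probab. Math. Phys.} {\bf 6}, 1-80.

\bibitem{CP} Chen, W.-K., Panchenko, D. (2018) On the TAP free energy in
the mixed $p$-spin models. {\it Comm. Math. Phys.} {\bf 362}, 219-252.
arXiv:1709.03468.

\bibitem{CS} Chen, W.-K., Sen, A. (2023) On $\ell_p$-Gaussian-Grothendieck
problem. {\it Int. Math. Res. Not.}, no. 3, 2344-2428.

\bibitem{Cs} Csisz\'ar, I. (1984) Sanov property, generalized
$I$-projection and a conditional limit theorem.
{\it Ann. Probab.} {\bf 12}, 768-793.

\bibitem{G} Guerra, F. (2003) Broken replica symmetry bounds in the mean
field spin glass model. {\it Comm. Math. Phys.} {\bf 233}, 1-12.

\bibitem{Ho} Ho, F.-H. (2026) Convergence of the free energy of vector
spin glasses with non-convex interactions. arXiv:2609.39307.

\bibitem{MP} Mourrat, J.-C., Panchenko, D. (2020) Extending the Parisi
formula along a Hamilton-Jacobi equation. {\it Electron. J. Probab.}
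{\bf 25}. arXiv:1910.14482.

\bibitem{P05} Panchenko, D. (2005) Free energy in the generalized
Sherrington-Kirkpatrick mean field model. {\it Rev. Math. Phys.}
{\bf 17}, 793-857. arXiv:math/0405362.

\bibitem{P14} Panchenko, D. (2014) The Parisi formula for mixed $p$-spin
models. {\it Ann. Probab.} {\bf 42}, 946-958.

\bibitem{P18} Panchenko, D. (2018) Free energy in the mixed $p$-spin
models with vector spins. {\it Ann. Probab.} {\bf 46}, 865-896.

\bibitem{PS} Powers, R.T., St{\o}rmer, E. (1970) Free states of the
canonical anticommutation relations. {\it Comm. Math. Phys.} {\bf 16}, 1-33.

\bibitem{T} Talagrand, M. (2006) The Parisi formula.
{\it Ann. of Math.} {\bf 163}, 221-263.

\bibitem{TW} Tracy, C.A., Widom, H. (1996) On orthogonal and symplectic
matrix ensembles. {\it Comm. Math. Phys.} {\bf 177}, 727-754.

\end{thebibliography}
\end{document}
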